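# Rigorous bounds on the quantum phase transition of the transverse-field Ising model on the Sierpiński gasket

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the critical field of the transverse-field Ising model on the standard Sierpiński gasket satisfies $2.288\le\lambda_c\le3.64$. The lower bound comes from an inequality valid on every graph: at zero temperature, the cavity mean-field recursion never overestimates the magnetization. This inequality is exact for the chain, and on the gasket it gives order up to the connective constant of self-avoiding walks. We also prove that each finite generation yields an explicit lower bound on $\lambda_c$, and that these bounds converge to $\lambda_c$. For every $\lambda<\lambda_c$, spin correlations are uniformly positive and the gap is exponentially small in the number of spins. For every $\lambda>\lambda_c$, the squared magnetization of generation $n$ is $O((2/3)^n)$.

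## I. Introduction

Ising spins on the Sierpiński gasket do not order at positive temperature [1]. The ground state of the transverse-field Ising model (TFIM) on this lattice nevertheless has a phase transition, whose location has so far been studied numerically.

Yi [2] and Krcmar et al. [3] obtained $\lambda_c\approx1.865$. Their lattice has coordination number three (Sec. III B of Ref. [2] assigns one spin to each triangle). Braciszewski, Urbański and Tomczak [4] treated the standard gasket, with coordination number four. They found $\lambda_c\approx2.63$–$2.93$ by finite-size scaling of 11 and 15 spins, and $2.766$ by a truncated renormalization group. Neither method controls its systematic error. The only rigorous bounds we know of are $\lambda_c\ge1$, by comparison with a chain [5], and the mean-field bound $\lambda_c\le4$ (see, e.g., Ref. [6]).

Our first aim is to narrow these bounds. Our second is to address a question raised by Ref. [4]: what does one finite generation tell us, with certainty, about the infinite lattice? We use no simulations.

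On a finite graph $G$ we consider

$$H=-\sum_{\langle xy\rangle}\sigma_x\sigma_y-\sum_i\lambda_i\sigma^z_i-\sum_i b_i\sigma_i,\qquad \sigma_i\equiv\sigma^x_i, \tag{1}$$

with $\lambda_i>0$ and $b_i\ge0$. Fields written without an index are uniform. The ground state is unique by the Perron–Frobenius theorem, and hence analytic in the parameters. In it we put $m_i=\langle\sigma_i\rangle$, $C_{xy}=\langle\sigma_x\sigma_y\rangle$ and $\chi_{xy}=\partial m_x/\partial b_y|_{b=0}$.

Let $T_1$ be a triangle, and let $T_{n+1}$ consist of three copies of $T_n$ joined at their corners. Then $T_n$ has $N_n=(3^n+3)/2$ sites and diameter $L_n=2^{n-1}$. Define

$$m(\lambda)=\lim_{b\downarrow0}\,\liminf_{n\to\infty}\frac1{N_n}\sum_{i\in T_n}m_i,\qquad \lambda_c=\sup\{\lambda:m(\lambda)>0\}. \tag{2}$$

Bonds between the three outer corners, as in periodic boundary conditions, do not affect $m(\lambda)$. They change the ground-state energy, a concave function of $b$, by a bounded amount.

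In Sec. II we derive the cavity inequality and test it on the chain. In Sec. III we apply it to the gasket. Section IV develops inequalities for blocks of spins, and Sec. V uses them to characterize $\lambda_c$ through finite generations. Section VI gives a summary.

## II. Cavity inequality and its benchmark on the one-dimensional TFIM

At inverse temperature $\beta$, the Trotter formula with $P$ slices [7] maps Eq. (1) to a classical ferromagnet with spins $s_{i,t}$, periodic in $t$. Its spatial couplings are $\beta/P$, its fields are $\beta b_i/P$, and its temporal couplings are

$$K_i=-\tfrac12\ln\tanh(\beta\lambda_i/P).$$

Letting $P\to\infty$ and then $\beta\to\infty$ carries the Griffiths inequalities [8] over to the ground state:

* **(G1)** $m_i$ and $C_{xy}$ are nonnegative. They are nondecreasing in the bond strengths and longitudinal fields, and nonincreasing in the transverse fields.
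* **(G2)** $C_{xy}\ge m_xm_y$, $\;m_x\ge C_{xy}m_y$, and $C_{xy}\ge C_{xi}C_{iy}$.

Suppose that all $\lambda_i\le\lambda$, and let $d$ be the graph distance. Comparison with a single spin and with a single bond gives

$$m_i\ge f_\lambda(b_i),\qquad C_{xy}\ge e^{-\ell(\lambda)d(x,y)}, \tag{3}$$

where

$$f_\lambda(u)=\frac{u}{\sqrt{\lambda^2+u^2}},\qquad \ell(\lambda)=\tfrac12\ln(1+4\lambda^2).$$

We also need two classical inequalities of Ginibre [9] and Lebowitz [10], whose short derivation we recall. Take independent ferromagnets $s,s'$ on the same sites, with couplings and fields $K\ge K'\ge0$, and put $\tau_x=s_xs'_x$. For fixed $\tau$, the spins $s$ have couplings $K\pm K'\ge0$. By the first Griffiths inequality, any product of spins $s$ times a nonnegative function of $\tau$ therefore has nonnegative mean.

Applying this to $s_os_xs_y(1\pm\tau_x)(1\mp\tau_y)$ with $K=K'$ gives

$$\langle s_os_xs_y\rangle-\langle s_o\rangle\langle s_xs_y\rangle\ge\big|\langle s_os_x\rangle\langle s_y\rangle-\langle s_os_y\rangle\langle s_x\rangle\big|. \tag{4}$$

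Applying it to $s_xs_y(1\pm\tau_o\tau_x)(1\mp\tau_o\tau_y)$ gives

$$\langle s_xs_y\rangle-\langle s_xs_y\rangle'\ge\big|\langle s_os_x\rangle\langle s_os_y\rangle'-\langle s_os_y\rangle\langle s_os_x\rangle'\big|. \tag{5}$$

The key step is to sum Eq. (4) along one imaginary-time line. Lebowitz and Pfister [11] used a similar telescoping sum for the classical surface tension.

**Lemma 1.** For any sites $o$ and $i$, possibly equal,

$$-\lambda_i\frac{\partial m_o}{\partial\lambda_i}\ge m_i\,(C_{oi}-m_om_i). \tag{6}$$

*Proof.* Take $P$ even, and put $a=\beta\lambda_i/P$ and $\gamma(t)=\langle s_{o,0}s_{i,t}\rangle$. Then

$$-\lambda_i\frac{\partial\langle s_{o,0}\rangle}{\partial\lambda_i}=\frac{a}{\sinh2a}\sum_t\big[\langle s_{o,0}s_{i,t}s_{i,t+1}\rangle-\langle s_{o,0}\rangle\langle s_{i,t}s_{i,t+1}\rangle\big].$$

The mean $\langle s_{i,t}\rangle$ does not depend on $t$. By Eq. (4) and periodicity, the sum is at least

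$$\langle s_{i,0}\rangle\sum_t|\gamma(t)-\gamma(t+1)|\ge2\langle s_{i,0}\rangle\,[\gamma(0)-\gamma(P/2)].$$

As $P\to\infty$ and then $\beta\to\infty$, we have $2a/\sinh2a\to1$ and $\gamma(0)\to C_{oi}$. Also $\gamma(P/2)\to m_om_i$, because the ground state of the finite system is nondegenerate. Divide the inequality by $\lambda_i$, integrate over an interval of $\lambda_i$, and take the limits by bounded convergence. Differentiating the result gives Eq. (6). ∎

**Theorem 1.** Let $m_y^{G\setminus o}$ be the magnetization after site $o$ has been deleted. On every finite graph,

$$m_o\ge f_{\lambda_o}(u),\qquad u=b_o+\sum_{y\sim o}m_y^{G\setminus o}. \tag{7}$$

*Proof.* The ground state has strictly positive amplitudes in the $\sigma^x$ basis, so $m_o<1$. For $i=o$, Eq. (6) reads $-\lambda_o\,\partial m_o/\partial\lambda_o\ge m_o(1-m_o^2)$. Equivalently,

$$Q(\lambda_o)=\frac{\lambda_om_o}{\sqrt{1-m_o^2}}$$

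is nonincreasing in $\lambda_o$.

The identity $\langle[H,\sigma_o^y]\rangle=0$ gives

$$\lambda_om_o=\Big\langle\sigma_o^z\Big(b_o+\sum_{y\sim o}\sigma_y\Big)\Big\rangle.$$

As $\lambda_o\to\infty$, the ground state tends to the product of the state $\sigma_o^z=1$ and the ground state of $G\setminus o$. Hence $\lambda_om_o\to u$ and $m_o\to0$. It follows that $Q(\lambda_o)\ge Q(\infty)=u$, which is Eq. (7). ∎

With an equality sign, Eq. (7) is the zero-temperature cavity mean-field approximation of Refs. [12,13], which was devised for trees of large degree. Theorem 1 shows that it is a one-sided bound, whatever loops the graph contains.

For the benchmark, take an open chain of $N$ spins with $b_N=1$ and no other longitudinal field. Iterating Eq. (7) gives

$$m_1\ge\Big[1+\sum_{k=1}^N(\lambda_1\cdots\lambda_k)^2\Big]^{-1/2}.$$

The right-hand side is the exact surface magnetization [14], an agreement noted for the cavity approximation in Refs. [13,15]. For uniform $\lambda$ it tends to $\sqrt{1-\lambda^2}$ if $\lambda<1$, and to zero otherwise. Thus Eq. (7) is saturated and reproduces the exact critical field.

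On a general graph with uniform $\lambda$, expand Eq. (7) to first order in $b_y$ and iterate. A deleted site cannot be visited again, so

$$\chi_{oy}\ge\sum_{\omega:\,o\to y}\lambda^{-|\omega|-1}, \tag{8}$$

where $\omega$ runs over self-avoiding walks and $|\omega|$ is the number of steps. On any infinite lattice, the susceptibility is therefore infinite when $\lambda$ is below the connective constant. For the honeycomb lattice this means $\lambda<\sqrt{2+\sqrt2}$ [16]. The direction of Eq. (8) is opposite to that of Fisher's classical inequality [17], in which self-avoiding walks bound correlations from above.

## III. Sierpiński gasket: self-avoiding-walk analysis

The lattice $T_n$ consists of $3^{n-j}$ copies of $T_j$, which we call $j$-cells. Distinct $j$-cells have no common bond, and each site lies in at most two of them. Two cells are adjacent if they share a corner.

Give each walk the weight $\lambda^{-|\omega|}$, and consider the self-avoiding walks between two fixed corners of $T_j$. Let $X_j$ be the total weight of those that avoid the third corner, and $Y_j$ the total weight of those that visit it.

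**Theorem 2.** If $X_j>1$ for some $j$, then $m(\lambda)>0$. Moreover,

$$2.288\le\lambda_c\le3.64. \tag{9}$$

*Proof of the criterion.* Fix $b>0$ and a corner $a_0$ of a $j$-cell in $T_n$. The corners of all $j$-cells form a coarse gasket of diameter $2^{n-j}$. It contains a shortest path $a_0,\dots,a_p$ with $p\ge2^{n-j-1}$. The steps of this path cross distinct cells $A_1,\dots,A_p$.

Let $G_k$ be the union of $A_{k+1},\dots,A_p$ with their third corners removed, and let $G_p=\{a_p\}$. Let $\mu_k$ be the magnetization of $a_k$ in $G_k$.

Consider the walks from $a_k$ to $a_{k+1}$ in $A_{k+1}$ that are counted by $X_j$. Their initial segments form a finite rooted tree. Assign a value $\mu$ to every leaf. To every other vertex assign $f_\lambda$ of the sum of the values of its children. The value $F(\mu)$ at the root is smooth and increasing, with

$$F(0)=0,\qquad F'(0)=X_j.$$

Apply Eq. (7) at each non-leaf vertex of the tree, with the earlier sites of the walk deleted. Drop the nonnegative terms that do not correspond to children. At a leaf, the remaining graph contains $G_{k+1}$. Hence (G1) gives $\mu_k\ge F(\mu_{k+1})$.

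If $X_j>1$, there are $\alpha>1$ and $\mu_*>0$, independent of $n$ and $b$, such that $F(\mu)\ge\min\{\mu_*,\alpha\mu\}$. Therefore

$$\mu_0\ge\min\{\mu_*,\,\alpha^pf_\lambda(b)\}.$$

For large $n$, every cell corner thus has magnetization at least $\mu_*$ in $T_n$. By (G2) and Eq. (3), every site has magnetization at least $e^{-\ell(\lambda)L_j}\mu_*$. This bound does not depend on $b$, so $m(\lambda)>0$.

*Proof of the lower bound.* The weights obey the known recursion [18,19]

$$X_{j+1}=(X_j+Y_j)^2+X_j^2(X_j+2Y_j),\qquad Y_{j+1}=X_jY_j(X_j+2Y_j),$$

with $X_1=\lambda^{-1}$ and $Y_1=\lambda^{-2}$. To see this, note that a walk crosses either two subcells or all three. Two subcells contribute $(X_j+Y_j)^2$. With three, at most one of the two outer pieces can visit their common corner, which gives $X_j^2+2X_jY_j$. The middle piece contributes $X_j$ or $Y_j$.

In terms of $S_j=X_j+Y_j$, the recursion becomes

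$$S_{j+1}=S_j\,(S_j+S_j^2-Y_j^2),\qquad Y_{j+1}=Y_j\,(S_j^2-Y_j^2). \tag{10}$$

**Table I.** The first terms of Eq. (10) at $\lambda=2.288$, rounded to six decimals.

| $j$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $S_j$ | 0.628087 | 0.619350 | 0.618278 | 0.618199 |
| $Y_j$ | 0.191024 | 0.068387 | 0.025913 | 0.009888 |

We need only $S_4>0.6181$ and $Y_4<0.01$. Suppose that $S_j\le1$ for all $j\ge4$. Then $Y_j<0.01$ for all $j\ge4$, and by induction

$$S_{j+1}/S_j>0.6181+0.6181^2-10^{-4}>1.00004.$$

This makes $S_j$ unbounded, a contradiction. Hence some $S_j$ exceeds 1, and $X_{j+1}\ge S_j^2>1$.

*Proof of the upper bound.* This part is a standard use of the Simon–Lieb inequality [20]. For a classical ferromagnet, a set $U\ni o$ and a spin $*\notin U$, it states that

$$\langle s_os_*\rangle\le\sum_{x\in U,\;y\notin U}K_{xy}\langle s_os_x\rangle_U\langle s_ys_*\rangle,$$

where $\langle\cdot\rangle_U$ keeps only the couplings inside $U$.

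Let $*$ be a ghost spin representing $b$. Let $U$ consist of all time slices of an elementary triangle $\triangle$ containing $o$. Each site of the triangle has at most two neighbours outside it. In the ground-state limit we obtain

$$m_o\le\rho\,\big(b+2\max_y m_y\big),\qquad \rho=\sum_{x\in\triangle}\chi^\triangle_{ox}.$$

If $\rho<1/2$, then $\max_ym_y\le\rho b/(1-2\rho)$, and so $m(\lambda)=0$.

To find $\rho$, use the symmetric states of the triangle with 0 or 2 (even) and 1 or 3 (odd) spins down along $z$. The operator $M=\sum_{x\in\triangle}\sigma_x$ maps the even states to the odd ones, and

$$H_{\rm e}=\begin{pmatrix}-3\lambda&-\sqrt3\\-\sqrt3&\lambda-2\end{pmatrix},\quad H_{\rm o}=\begin{pmatrix}-\lambda-2&-\sqrt3\\-\sqrt3&3\lambda\end{pmatrix},\quad M=\begin{pmatrix}\sqrt3&2\\0&\sqrt3\end{pmatrix}.$$

The ground-state energy is $E_0=-\lambda-1-2\sqrt{\lambda^2-\lambda+1}$. At $\lambda=3.64$ we have $E_0\approx-11.15448$, with eigenvector $\psi\approx(1,\,0.13537)$. Thus

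$$\rho=\frac23\,\frac{(M\psi)^T(H_{\rm o}-E_0)^{-1}M\psi}{\psi^T\psi}\approx\frac23\cdot\frac{0.76203}{1.01833}\approx0.4989<\frac12.\qquad∎$$

To the digits shown, 2.288 is the connective constant of the gasket [18]. Counting longer walks will therefore not improve these digits.

## IV. Inequalities for blocks of spins

Theorem 1 sends one transverse field to infinity, and so discards the effect of that spin on its neighbours. To reach the true critical point, we instead raise the fields of a large block by a small factor.

**Lemma 2.** Multiply the transverse fields in a set $A$ by $e^t$, with $0\le t\le t_0$. Suppose that $|A|^{-2}\sum_{x,y\in A}C_{xy}\ge q$ at $t=t_0$. Then

$$\max_{i\in A}m_i(0)\ge\min\Big\{\sqrt{q/2},\;e^{t_0q|A|/2}\min_{i\in A}m_i(t_0)\Big\}. \tag{11}$$

*Proof.* The matrix $(C_{xy}(t_0))_{x,y\in A}$ is symmetric and has nonnegative entries. Its largest eigenvalue satisfies $w\ge q|A|$, and has an eigenvector $v\ge0$ with $\sum_iv_i=1$.

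Put $z(t)=\sum_iv_im_i(t)$. By (G1), $C_{xy}(t)\ge C_{xy}(t_0)$, so Lemma 1 gives

$$-z'(t)\ge\Big(w-\sum_{i\in A}m_i(t)^2\Big)z(t).$$

If $\max_{i\in A} m_i(0)<\sqrt{q/2}$, the same holds for all $t$ by (G1). The bracket is then at least $q|A|/2$, and integration gives Eq. (11). ∎

The next lemma removes a weak longitudinal field. It is a quantitative form of an argument of Lebowitz [10].

**Lemma 3.** Let $\lambda<\lambda'$ and $b>0$, and let $G$ have $N$ sites. There are numbers $\delta_e\ge0$ on the bonds, with

$$\sum_e\delta_e\le\frac{Nb}{1-\lambda/\lambda'},$$

that have the following property. If $A$ is a connected subgraph and $C_{xy}(\lambda',b)\ge\kappa$ for all $x,y\in A$, then for all $x,y\in A$

$$C_{xy}(\lambda,0)\ge C_{xy}(\lambda',b)-\kappa^{-2}\sum_{e\subset A}\delta_e. \tag{12}$$

*Proof.* Keep the transverse field at $\lambda$, and give all bonds a strength $J\in[\lambda/\lambda',1]$. Write $C^b$ and $C^0$ for the correlations with and without the field $b$. Put $\delta_e=C_e^b-C_e^0\ge0$.

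The energy difference $E_0(J,0)-E_0(J,b)$ lies in $[0,Nb]$, and its derivative in $J$ is $\sum_e\delta_e$. By the mean value theorem, the stated bound on $\sum_e\delta_e$ holds for some $J$. Fix that $J$. Rescaling $H$ and using (G1), we have $C^b\ge C(\lambda',b)$ and $C^0\le C(\lambda,0)$.

For $x\in A$, put $\phi(y)=C^0_{xy}/C^b_{xy}$, so that $\phi(x)=1$. By Eq. (5), $\phi$ changes by at most $\delta_e/\kappa^2$ across a bond $e$ of $A$. Summing along a path in $A$ gives

$$C^b_{xy}-C^0_{xy}\le1-\phi(y)\le\kappa^{-2}\sum_{e\subset A}\delta_e.\qquad∎$$

The gain in Eq. (11) is exponential in the volume of a block. The loss in passing to the next block, by Eq. (3), is at most exponential in its diameter. On a chain these are of the same order. On the gasket the volume grows as $3^j$ and the diameter only as $2^j$.

## V. Block inequalities applied to the Sierpiński gasket

For $T_n$ at $b=0$, let $\Delta_n=E_1-E_0$ be the gap, and let

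$$q_n(\lambda)=N_n^{-2}\sum_{x,y\in T_n}C_{xy}$$

be the squared magnetization.

**Theorem 3.**

**(a)** For every generation $j$ and every $\lambda>0$,

$$\lambda_c\ge\lambda\exp\!\left[-\Big(\frac23\Big)^{j}\,\frac{4\ln(1+4\lambda^2)}{q_j(\lambda)}\right]. \tag{13}$$

In particular, for $\lambda>\lambda_c$,

$$q_j(\lambda)\le\frac{4\ln(1+4\lambda^2)}{\ln(\lambda/\lambda_c)}\Big(\frac23\Big)^j.$$

**(b)** For every $\lambda<\lambda_c$ there are $c,a>0$ such that, at $b=0$ and for all large $n$,

$$\min_{x,y\in T_n}C_{xy}\ge c,\qquad \Delta_n\le e^{-aN_n}.$$

**(c)** Let $\Lambda_j$ be the supremum over $\lambda$ of the right-hand side of Eq. (13). Then $\Lambda_j\le\lambda_c$ and $\Lambda_j\to\lambda_c$.

*Proof.* We first iterate Lemma 2. Take $T_n$ with transverse field $\lambda'e^{-\varepsilon}$ and longitudinal field $b>0$, and write $\ell=\ell(\lambda')$. Call a $j$-cell $A$ *ordered* if

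$$q_A:=N_j^{-2}\sum_{x,y\in A}C_{xy}(\lambda',0)\ge q.$$

Let $A_1,\dots,A_p$ be distinct ordered cells, not necessarily adjacent. Let $d_k$ be the largest distance between a site of $A_k$ and a site of $A_{k+1}$.

Multiply the transverse fields in $A_1,A_2,\dots$ by $e^{\varepsilon/2}$, one cell at a time. No field ever exceeds $\lambda'$, since each site lies in at most two cells. Let $\mu_k$ be the largest magnetization in $A_k$ just before its turn. Lemma 2, (G1), (G2) and Eq. (3) give

$$\mu_k\ge\min\big\{\sqrt{q/2},\;e^{g-\ell d_k}\mu_{k+1}\big\},\qquad g=\varepsilon qN_j/4.$$

Put $\Phi_k=\sum_{l<k}(g-\ell d_l)$. Since $\mu_p\ge f_{\lambda'}(b)$, we obtain

$$\mu_1\ge\min\Big\{\sqrt{q/2}\,\min_{k\le p}e^{\Phi_k},\;e^{\Phi_p}f_{\lambda'}(b)\Big\}. \tag{14}$$

**Part (a).** Take $\lambda'=\lambda$ and $q=q_j(\lambda)$. By (G1), every $j$-cell is ordered. Any cell starts a sequence of distinct, consecutively adjacent cells whose length $p$ tends to infinity with $n$, uniformly in the starting cell. For such a sequence $d_k\le2^j$, so

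$$g-\ell d_k\ge\varepsilon q\,3^j/8-2^{j-1}\ln(1+4\lambda^2).$$

This is positive when $\varepsilon>4(2/3)^j\ln(1+4\lambda^2)/q$. For every $b>0$ and large $n$, Eq. (14) then gives $\mu_1\ge\sqrt{q/2}$. Every site consequently has magnetization at least $e^{-\ell L_j}\sqrt{q/2}$. Hence $\lambda e^{-\varepsilon}\le\lambda_c$, which proves Eq. (13).

**Part (b).** Fix $\lambda<\lambda_1<\lambda_2<\lambda_3<\lambda_c$, where the subscripts now label uniform fields. Put

$$\theta=m(\lambda_3)>0,\qquad q=\theta^2/10,\qquad\lambda'=\lambda_2,\qquad\varepsilon=\ln(\lambda_2/\lambda_1).$$

Since $N_j/L_j\to\infty$, we can choose $j$ so that $qg>8\ell L_j$.

*Step 1: a positive fraction of the cells is ordered.* Apply Lemma 3 to $T_r$ with the pair $(\lambda_2,\lambda_3)$ and $\kappa=e^{-\ell(\lambda_3)L_j}$. Let $\bar m_A$ be the mean magnetization of the $j$-cell $A$ at $(\lambda_3,b)$. By Eq. (12) and (G2),

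$$q_A\ge\bar m_A^2-\kappa^{-2}\sum_{e\subset A}\delta_e.$$

Average over the $R=3^{r-j}$ cells. The error term averages to at most $\kappa^{-2}3^jb/(1-\lambda_2/\lambda_3)$. Since $RN_j\le2N_r$, the average of $\bar m_A$ is at least half the magnetization per site. Its lower limit as $r\to\infty$ is therefore at least $\theta/2$.

Choose $b$ small and then $r$ large. By Jensen's inequality, the average of $q_A$ is then at least $\theta^2/5=2q$. Since $q_A\le1$, at least $qR$ cells are ordered. Fix this $r$. By (G1), every $r$-cell of every larger $T_n$ also contains at least $qR$ ordered $j$-cells.

*Step 2: an exponentially small field magnetizes every site.* Fix $i\in T_n$. List the $r$-cells in the order of a depth-first search of their adjacency graph, starting with a cell that contains $i$. Within each $r$-cell, list the ordered $j$-cells in the order of a depth-first search of all its $j$-cells.

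A depth-first search reaches its $k$th new cell in at most $2(k-1)$ steps. If two cells of diameter $L$ are $s\ge1$ steps apart, their sites are within distance $(s+1)L\le2sL$. Hence:

* the distances $d_l$ within one $r$-cell sum to at most $4RL_j$;
* the distances $d_l$ between different $r$-cells, up to entry into the $k$th, sum to at most $4(k-1)L_r\le4(k-1)RL_j$.

For every list entry in the $k$th $r$-cell, it follows that

$$\Phi\ge(k-1)R\,(qg-8\ell L_j)-4\ell RL_j.$$

Thus $\Phi$ is bounded below uniformly in $n$. At the last entry $k=3^{n-r}$, so $\Phi_p$ grows at least linearly in $N_n$.

The site $i$ lies within distance $L_r$ of every site of $A_1$. Equations (14) and (3), with (G2), now give constants $c_1,a_1>0$, independent of $n$, $i$ and $b$, such that

$$m_i(\lambda_1,b)\ge c_1\min\{1,\,b\,e^{a_1N_n}\}\qquad(0<b\le1). \tag{15}$$

*Step 3: gap and correlations.* By (G1), Eq. (15) also holds at $\lambda$. At $b=0$ we have $m_i=0$, and first-order perturbation theory gives $\partial m_i/\partial b\le2N_n/\Delta_n$. Therefore

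$$\Delta_n\le\frac{2N_n}{c_1}\,e^{-a_1N_n}.$$

Next take $b=e^{-a_1N_n}$. By Eq. (15) and (G2), $C_{xy}(\lambda_1,b)\ge c_1^2$ for all $x,y$. Lemma 3 with the pair $(\lambda,\lambda_1)$ and $A=T_n$ gives

$$C_{xy}(\lambda,0)\ge c_1^2-\frac{N_ne^{-a_1N_n}}{c_1^4\,(1-\lambda/\lambda_1)}.$$

This proves (b) with $c=c_1^2/2$ and $a=a_1/2$.

**Part (c).** Part (a) gives $\Lambda_j\le\lambda_c$. For fixed $\lambda<\lambda_c$, part (b) gives $q_j(\lambda)\ge c$ for large $j$. The right-hand side of Eq. (13) then tends to $\lambda$. Hence $\liminf_j\Lambda_j\ge\lambda$ for every $\lambda<\lambda_c$. ∎

## VI. Conclusion

We have proved that the TFIM on the standard Sierpiński gasket has a quantum phase transition at a field $2.288\le\lambda_c\le3.64$. The value 1.865 of Refs. [2,3] is thus rigorously excluded for this lattice, which confirms the conclusion of Ref. [4] without extrapolation.

We have also shown that finite generations locate the same transition as the thermodynamic magnetization. Their squared magnetization stays positive below $\lambda_c$ and decays geometrically above it. Equation (13) turns a single generation into a certified lower bound, and these bounds converge to $\lambda_c$.

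The results have limits. The proven interval contains the numerical window $2.63$–$2.93$ of Ref. [4], but is wider. The constants in Eq. (13) are too large for it to improve on 2.288 at sizes accessible to exact diagonalization. We have not determined the critical exponents, proved that the transition is continuous, or shown that a gap opens immediately above $\lambda_c$.
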